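# A short proof of the existence of the renormalization attractor for critical circle maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yampolsky's theorem that renormalization of critical circle maps has a global attractor with a horseshoe structure, and of the rigidity of bi-infinite towers. Starting from the real and complex *a priori* bounds, we blow up a quasiconformal conjugacy at a typical point. Julia sets, straightening and Fatou coordinates are not used.

## 1. Introduction

Circle homeomorphisms with a cubic critical point exhibit universal scaling laws, first observed numerically in the early 1980s. These laws are explained by a renormalization operator $\mathcal R$, which acts on commuting pairs of interval maps and shifts the continued fraction of the rotation number $\rho$. Herman and Świątek [H, Sw] proved real *a priori* bounds for $\mathcal R$. De Faria [dF] adapted Sullivan's complex methods to the Epstein class $\mathcal E$ of pairs, and obtained complex bounds for rotation numbers of bounded type. Yampolsky [Ya1] removed that restriction, and in [Ya2] he described the global attractor.

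Let $\Sigma=\mathbb N^{\mathbb Z}$ and $\bar\Sigma=(\mathbb N\cup\{\infty\})^{\mathbb Z}$, and let $\sigma$ be the shift. We give new proofs of the following two results of [Ya2].

**Theorem A.** *There are a set $\mathcal I\subset\mathcal E$ of pairs with irrational rotation numbers and a bijection $i:\mathcal I\to\Sigma$ with the following properties.*

1. *$\mathcal R$ maps $\mathcal I$ bijectively onto itself, and $i\circ\mathcal R=\sigma\circ i$. If $i(\zeta)=(r_n)$, then $\rho(\zeta)=[r_0,r_1,\dots]$.*
2. *The closure $\mathcal A$ of $\mathcal I$ in the Carathéodory topology is compact, and $\mathcal R^n\zeta\to\mathcal A$ for every $\zeta\in\mathcal E$ with irrational rotation number.*
3. *If, in addition, $\zeta'\in\mathcal A$ and $\rho(\zeta')=\rho(\zeta)$, then $\operatorname{dist}(\mathcal R^n\zeta,\mathcal R^n\zeta')\to0$. In particular, the difference of their analytic extensions tends to zero uniformly on a fixed neighborhood of the origin.*

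**Tower Rigidity Theorem.** *Each sequence in $\bar\Sigma$ is the combinatorics of exactly one normalized bi-infinite limiting tower.*

The proof in [Ya2] treats the Julia set of a tower separately from its complement. On the Julia set it uses straightening to the Arnold family, parabolic implosion, the absence of wandering domains and a classification of periodic components. On the complement it uses expansion estimates that depend on the shapes of the domains of holomorphic pairs.

Here all non-real points are treated alike. We show that almost every point can be carried into a fixed cone at the critical point, where the dynamics expands the hyperbolic metric of $\mathbb C\setminus\mathbb R$ by a definite factor. Almost parabolic maps are the only obstacle, and they are handled by one observation: iterates that commute with a map cannot converge to a constant that this map does not fix. Blowing up the conjugacy then produces a smooth conjugacy, and a comparison of cubic terms shows that it is conformal.

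The blow-up is McMullen's method [McM1], which de Faria and de Melo [dFdM2] applied to circle maps of bounded type. Visits to a neighborhood of the critical point play a similar role in [McM2]. The lens-shaped neighborhoods below are Sullivan's [Su], and the Denjoy–Wolff theorem is applied to almost parabolic maps in [Ya1]. The monotonicity argument in Lemma 5.1 is adapted from [Ya2], and its distortion argument is modeled on Kopell's [Ko].

Our inputs are Theorems 2.1 and 2.2, which are also the starting point of [Ya2]. No result on convergence of renormalization is used. We do not obtain the exponential rate of [KY], and we do not discuss the statements of [Ya2] about parabolic pairs outside $\mathcal A$. A recent analogue of these theorems for neutral quadratic polynomials is proved in [DLL].

## 2. Preliminaries

**Some notations.** The upper half-plane is $\mathbb H$. For an interval $T$ we put $\mathbb C_T=(\mathbb C\setminus\mathbb R)\cup T$. The endpoints of $[a,b]$ may come in either order. A map is *symmetric* if it commutes with complex conjugation, and maps defined on $\mathbb H$ are extended to $\mathbb C\setminus\mathbb R$ by symmetry. The norm of a derivative in the hyperbolic metric of $\mathbb C\setminus\mathbb R$ is
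$$\|\psi'(w)\|=|\psi'(w)|\,\frac{|\operatorname{Im}w|}{|\operatorname{Im}\psi(w)|}.$$

For an interval $L$ and $0<\beta\le\pi/2$, the *lens* $\Lambda_\beta(L)$ is the set of points of $\mathbb H$ from which $L$ subtends an angle greater than $\pi-\beta$. It lies over $L$ and has height $\frac12|L|\tan\frac\beta2$. If a holomorphic map $\psi:\mathbb H\to\mathbb H$ extends to a homeomorphism of $L$ onto a real interval, then the Schwarz Lemma gives $\psi(\Lambda_\beta(L))\subset\Lambda_\beta(\psi(L))$.

**Commuting pairs and the Epstein class.** An increasing map $g$ of a compact interval with an endpoint at $0$ is an *Epstein map* if it extends to a symmetric three-fold covering of a topological disk onto $\mathbb C_T$, branched only at $0$. The *slit interval* $T$ is open and contains the image of the original interval. Thus $g=g(0)+h^3$ with $h$ symmetric and univalent. The three branches of $g^{-1}$ on $\mathbb H$ are univalent and take values in $\mathbb C\setminus\mathbb R$. The *real branch*, which continues the inverse of the interval map, sends $\mathbb H$ into $\mathbb H$.

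A pair $\zeta=(\eta,\xi)\in\mathcal E$ consists of Epstein maps $\eta$ on $[0,\xi(0)]$ and $\xi$ on $[\eta(0),0]$. They commute near $0$, the points $\eta(0)$ and $\xi(0)$ lie on opposite sides of $0$, and $\eta\xi(0)\in[0,\xi(0)]$. Pairs are *normalized* by a real linear change of coordinate so that $\xi(0)=1$.

The *height* of $\zeta$ is the integer $r$ with $\eta^{r+1}(1)<0\le\eta^r(1)$. It is $\infty$ if $\eta$ has a fixed point. For finite $r$, the renormalization $\mathcal R\zeta$ is the normalization of $(\eta^r\circ\xi,\eta)$. If $\mathcal R^n\zeta$ has height $r_n$, then $\rho(\zeta)=[r_0,r_1,\dots]$.

Let $\mathcal E_s$ consist of the normalized pairs such that $\eta(0)\le-s$, $\eta(1)\le1-s$, and each slit interval lies in $[-1/s,1/s]$ and contains the $s$-neighborhood of the corresponding image. Carathéodory convergence in $\mathcal E_s$ amounts to convergence of the slit intervals and locally uniform convergence of the maps $h^{-1}$. By the Koebe theorem applied to $h^{-1}$, the space $\mathcal E_s$ is compact. We fix a metric $\operatorname{dist}$ on it.

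**Real bounds.** Suppose that $\rho(\zeta)=[r_0,r_1,\dots]$ is irrational. Put
$$\eta_{-1}=\xi,\qquad \eta_0=\eta,\qquad \eta_{n+1}=\eta_n^{r_n}\circ\eta_{n-1},$$
$$c_n=\eta_n(0),\qquad \lambda_n=|c_{n-1}|,\qquad J_n=[c_n,c_{n-1}].$$
The pair *of level $n$* is $(\eta_n,\eta_{n-1})$. It acts on $J_n$, and its normalization is $\mathcal R^n\zeta$. Let $\alpha_n$ be the real branch of $\eta_n^{-1}$, so that $\alpha_{n+1}=\alpha_{n-1}\circ\alpha_n^{r_n}$. Let $T_n$ be the open interval with endpoints $c_{n-1}$ and $\eta_{n-1}^{r_{n-1}-1}(c_{n-2})$.

For $m<n$, consider the first entry map from $J_m\setminus J_n$ to $J_n$. Each of its inverse branches is a composition of the maps $\alpha_m$ and $\alpha_{m-1}$, and is defined on one of the intervals
$$A_n=\eta_n([0,c_{n-1}]),\qquad B_n=\eta_{n-1}([0,c_n]).$$

**Theorem 2.1** (real bounds [H, Sw]; see [dFdM1, §3] and [Ya1, §2]). *There are universal constants $s,\kappa\in(0,1)$ and $C$ with the following property. For each $\zeta\in\mathcal E$ with irrational rotation number there is $N$, uniform on every class $\mathcal E_{s'}$, such that for $n\ge m\ge N$:*

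(a) *$\mathcal R^n\zeta\in\mathcal E_s$, with the rescaled $T_n$ and $T_{n-1}$ as slit intervals;*

(b) *every inverse branch $\psi$ of the first entry map $J_m\setminus J_n\to J_n$ continues as a real-analytic diffeomorphism to the $s\lambda_n$-neighborhood of its domain;*

(c) *both $\lambda_n$ and the length of the range of $\psi$ are at most $C\kappa^{n-m}\lambda_m$.*

Part (b) is the usual Koebe space. If the pair is glued into a circle map $f$ and $\eta_n=f^q$, then the branches onto $A_n$ are iterates $f^j$ with $j<q$, and their critical values miss $T_n$. The same holds for $B_n$ and $T_{n-1}$. Since $\psi$ is univalent on $\mathbb C\setminus\mathbb R$, part (b) allows us to apply the complex Koebe theorem to it.

From now on $s$ is fixed, $C$ denotes constants depending only on $s$, and deep renormalizations carry the slit intervals in (a). Because $J_n\subset A_{n-1}$, these pairs and their limits satisfy
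$$\text{the slit interval of }\xi\text{ contains }[\eta(0),\xi(0)].\tag{2.1}$$

**Complex bounds.** The second input combines the complex bounds with de Faria's pull-back theorem. Tildes mark objects belonging to $\tilde\zeta$.

**Theorem 2.2** ([Ya1], [dF]; restated in [KY, §3]). *There are $K$, $\delta>0$ and $N$ with the following property. If $\zeta,\tilde\zeta\in\mathcal E_s$ have the same irrational rotation number, then their pairs of level $N$ extend to holomorphic commuting pairs that are conjugate by a symmetric $K$-quasiconformal map $\Phi$. The domain $\Delta$ of $\Phi$, which is the range of the first holomorphic pair, contains the disk $|z|<\delta\lambda_N$.*

We use only the following part of the definition of these objects. The set $\Delta$ is a symmetric topological disk containing $J_N$. The maps $\alpha_N$, $\alpha_{N-1}$ and the three inverse branches of $\nu=\eta_N\circ\eta_{N-1}$ send $\Delta\setminus\mathbb R$ into itself, and $\Phi$ conjugates them to their counterparts. On $J_N$, the map $\Phi$ conjugates the real pairs and fixes $0$.

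For $n\ge N+2$ we have $\eta_n=g\circ\nu$ near $0$, where $g^{-1}$ is a composition of the maps $\alpha_N$ and $\alpha_{N-1}$. By analytic continuation,
$$\Phi\circ\psi=\tilde\psi\circ\Phi\quad\text{on }\Delta\setminus\mathbb R\tag{2.2}$$
whenever $\psi$ is any of the three branches of such an $\eta_n^{-1}$, or a composition of these branches.

## 3. Passing an almost parabolic point

In this section $\alpha$ is the real branch of $\eta^{-1}$ for a pair in $\mathcal E_s$, and $\ell(t)=t-\eta(t)$. We consider points $u=t+iy$ with
$$0<t<1,\qquad 0<y<\varepsilon,\qquad \ell(t)<My.\tag{3.1}$$

**Lemma 3.1.** *For every $M\ge1$ and all sufficiently small $\varepsilon>0$ the following holds. Suppose that $\zeta\in\mathcal E_s$ has finite height, $u$ satisfies (3.1), and $\alpha(u)\ne u$. Then $u=\alpha^j(w)$ for some $j$ and some $w$ with $\operatorname{Im}w\ge\varepsilon$ and $|w|\le2$.*

*Proof.* The function $\ell$ is positive and $C$-Lipschitz on $[0,1]$. Call $t\in[0,1]$ *slow* if $\ell(t)<b$. For any pair in $\mathcal E_s$, the fixed points of $\eta$ lie strictly between $0$ and $\eta(1)$. By compactness, we can therefore fix $b>0$ so that slow points lie in $[b,\eta(1)-b]$ and $\eta$ is univalent on the disk of radius $b$ around each of them.

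Put $L_\tau=[\eta(\tau),\tau]$ for $\tau\in[0,1]$. If a slow point $t$ lies in $L_\tau$, then
$$\ell(t)=(t-\eta(\tau))+(\eta(\tau)-\eta(t))\asymp\ell(\tau),\tag{3.2}$$
because $\eta'\asymp1$ on $[b,1]$. Let $\mathcal L=\bigcup_\tau\Lambda_\beta(L_\tau)$. For $v=t+iy\in\mathbb H$ with $t$ slow,
$$v\in\mathcal L\ \Longrightarrow\ y\le C\beta\,\ell(t),\qquad\quad v\notin\mathcal L\ \Longrightarrow\ y\ge\beta\,\ell(t)/C.\tag{3.3}$$
Both implications follow from (3.2). For the second, take $L_\tau$ with midpoint $t$.

Choose $\beta=1/(CM)$. For small $\varepsilon$, the point $u$ then belongs to
$$Q=\{t+iy\notin\mathcal L:\ t\text{ is slow},\ 0<y<\varepsilon\}.$$
Let $v\in Q$ and $v'=\eta(v)$. By (3.3), $\ell(\operatorname{Re}v)=O(\varepsilon/\beta)$. Hence $|v'-v|=O(\varepsilon/\beta)$ and $\ell(\operatorname{Re}v')=O(\varepsilon/\beta)$. For small $\varepsilon$, it follows that $v'\in\mathbb H$, $\alpha(v')=v$, and $\operatorname{Re}v'$ is slow.

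If $v'$ belonged to some $\Lambda_\beta(L_\tau)$, then $\tau$ would be slow by (3.2), so $L_\tau\subset[\eta(0),\eta(1)]$. The Schwarz Lemma would put $v$ in $\Lambda_\beta(L_{\alpha(\tau)})\subset\mathcal L$, which is false. Thus either $v'\in Q$ or $\operatorname{Im}v'\ge\varepsilon$.

It remains to show that the $\eta$-orbit of $u$ leaves $Q$. Since $\min\ell>0$, (3.3) shows that $Q$ is relatively compact in $\mathbb H$. The map $\alpha:\mathbb H\to\mathbb H$ is not onto, so by the Denjoy–Wolff theorem its iterates converge locally uniformly to a constant. If $u\in\alpha^j(Q)$ for all $j$, that constant is $u$, and $\alpha(u)=u$. $\square$

The number $j$ is not bounded in terms of $s$. Nevertheless, the lemma passes to limits.

**Lemma 3.2.** *Let pairs $\zeta_{(k)}\in\mathcal E_s$ of finite height converge to $\zeta$, and let $M,\varepsilon$ be as above. Suppose that $u$ satisfies (3.1) for $\zeta$ and $\alpha(u)\neq u$. Then, along a subsequence, suitable iterates $\alpha_{(k)}^{j_k}$ converge to a univalent map $\psi:\mathbb H\to\mathbb H$, and $u=\psi(w)$ with $\operatorname{Im}w\ge\varepsilon$ and $|w|\le2$.*

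*Proof.* For large $k$, Lemma 3.1 gives $u=\alpha_{(k)}^{j_k}(w_k)$. Pass to a subsequence on which $w_k\to w$ and $\alpha_{(k)}^{j_k}\to\psi$. The iterates commute with $\alpha_{(k)}$, so
$$\psi(w)=u,\qquad \psi(\alpha(w))=\alpha(u)\ne u.$$
Hence $\psi$ is not constant, and it is univalent by Hurwitz's theorem. $\square$

Since $\alpha$ has at most one fixed point in $\mathbb H$, at most one point $u$ is excluded.

## 4. Towers of commuting pairs

Both of our theorems rest on the following uniform statement.

**Theorem 4.1.** *As $n\to\infty$, $\operatorname{dist}(\mathcal R^n\zeta,\mathcal R^n\tilde\zeta)\to0$ uniformly over all $\zeta,\tilde\zeta\in\mathcal E_s$ with the same irrational rotation number.*

### 4.1. Bi-infinite towers

Take any sequences $\zeta_{(k)},\tilde\zeta_{(k)}\in\mathcal E_s$ with equal irrational rotation numbers, and any $n_k\to\infty$. It suffices to find a subsequence on which their $n_k$-th renormalizations have the same limit.

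Renumber the levels so that $n_k$ becomes $0$, and rescale so that $c_{-1}=\tilde c_{-1}=1$. By Theorem 2.1 we may assume that, for every $n\in\mathbb Z$, the pairs of level $n$ converge as $k\to\infty$. We keep the notation $\eta_n,c_n,\lambda_n,T_n$ for the limits. The ratios $\lambda_{n+1}/\lambda_n$ lie in $[s,1/s]$, and $\lambda_n$ tends to $0$ as $n\to+\infty$ and to $\infty$ as $n\to-\infty$.

The conjugacies of Theorem 2.2 fix $0$ and $1$, and their domains exhaust the plane. A subsequence therefore converges to a symmetric $K$-quasiconformal homeomorphism $\Phi$ of $\mathbb C$ fixing $0$ and $1$. It maps $T_n$ onto $\tilde T_n$. By (2.2) and continuity,
$$\Phi\circ\eta_n=\tilde\eta_n\circ\Phi\tag{4.1}$$
on the whole three-fold domain of $\eta_n$. We must prove that $\Phi$ is the identity.

Let $\mathcal S$ be the semigroup of symmetric univalent maps $\psi:\mathbb C\setminus\mathbb R\to\mathbb C\setminus\mathbb R$ for which $\Phi\circ\psi\circ\Phi^{-1}$ is holomorphic. It contains the three branches of each $\eta_n^{-1}$. By (2.2), it also contains every non-constant limit of compositions of the approximating maps $\alpha_m$ and $\alpha_{m-1}$, for fixed $m$, however long these compositions are.

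### 4.2. Almost every point reaches a cone

Put $\Gamma=\{w:|\operatorname{Im}w|>\gamma|w|\}$.

**Lemma 4.2.** *If $\gamma>0$ is small enough, the set $\mathcal S(\Gamma)=\bigcup_{\psi\in\mathcal S}\psi(\Gamma)$ has full measure in $\mathbb C$.*

*Proof.* We choose constants $\varepsilon_0,M,\varepsilon,\gamma$ in this order, depending only on $s$.

Let $O_n$ be the open set of points $u$ such that $u/c_{n-1}$, or its conjugate, satisfies (3.1) for the normalized limit pair of level $n$. If $\gamma<\varepsilon/2$, Lemma 3.2 shows that all but at most two points of $O_n$ lie in $\mathcal S(\Gamma)$. The union of the open sets $\psi(O_n)$, with $\psi\in\mathcal S$ and $n\in\mathbb Z$, is the union of countably many of them. It therefore lies in $\mathcal S(\Gamma)$ up to a countable set. So it suffices to show that almost every $z$ belongs to some $\psi(\Gamma)$ or $\psi(O_n)$.

Let $z=x+iy$ with $y>0$. We may assume that $x$ avoids the countably many preimages of $0$ under the approximating pairs. In the rest of the proof, all objects refer to the $k$-th approximation, with $k$ large.

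Fix $m$, independent of $k$, so negative that $x\in J_m$ and $y<\varepsilon_0\lambda_m$. For $n\ge m$, let $x_n$ be the first point of the orbit of $x$ in $J_n$. Let $\psi_n$ be the inverse branch with $\psi_n(x_n)=x$; it is the identity if $x\in J_n$. Put
$$y_n=\frac{y}{\lambda_n\psi_n'(x_n)}.$$
By Theorem 2.1 and the Koebe theorem, $y_n\ge\kappa^{m-n}y/(C\lambda_m)$. Let $n\ge m$ be the first index with $y_{n+1}>\varepsilon_0$. Then $n$ is bounded independently of $k$, and $y_n\le\varepsilon_0$ is bounded below independently of $k$. Pass to a subsequence on which $n$ is constant. Rescale so that $c_{n-1}=1$, reflecting $z$ in $\mathbb R$ if necessary.

The map $\psi_n$ is univalent on the disk of radius $s$ around $x_n$. If $\varepsilon_0$ is small compared with $s$, the Koebe theorem gives
$$z=\psi_n(u),\qquad |u-x_n-iy_n|\le y_n/2,\qquad |\psi_n'(u)|\asymp y/y_n.$$
Thus, along a subsequence, $u\to u_\infty\in\mathbb H$ and $\psi_n\to\psi\in\mathcal S$, with $\psi(u_\infty)=z$. If $y_n\ge\varepsilon/2$ for infinitely many $k$, then $u_\infty\in\Gamma$, provided that $\gamma$ is small.

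Otherwise $y_n<\varepsilon/2$ for all large $k$. Write $x_{n+1}=\eta_n^j(x_n)$ with $0\le j\le r_n$. The chain rule gives
$$\lambda_{n+1}\,(\alpha_n^j)'(x_{n+1})=y_n/y_{n+1}<y_n/\varepsilon_0.$$
Taking $\varepsilon<s\varepsilon_0$ rules out $j=0$. So $x_n$ lies in $\alpha_n^j(A_{n+1})$, which is an interval of the form $[\eta_n(\tau),\tau]$. By Theorem 2.1(b) and the Koebe theorem, its length $\ell(\tau)$ is at most $Cy_n/\varepsilon_0$.

Since $\ell$ is Lipschitz, $\ell(x_n)\le Cy_n/\varepsilon_0$ as well. For small $\varepsilon$, the point $x_n$ is therefore slow, and $\operatorname{Re}u$ stays away from $0$ and $1$. Moreover,
$$\ell(\operatorname{Re}u)\le\tfrac12M\operatorname{Im}u,\qquad \operatorname{Im}u\le\tfrac34\varepsilon,$$
with $M$ depending only on $s$ and $\varepsilon_0$. Hence $u_\infty\in O_n$. $\square$

### 4.3. Expansion of the hyperbolic metric

Fix $\gamma<1/2$ as in Lemma 4.2.

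**Lemma 4.3.** *For almost every $z$ there are $\psi_j\in\mathcal S$ and $w_j\in\Gamma$ such that $\psi_j(w_j)=z$ and $\|\psi_j'(w_j)\|\to0$.*

*Proof.* Fix $w\in\Gamma$, with argument $\varphi$, and let $n\to-\infty$. By compactness of $\mathcal E_s$,
$$\eta_n(w)=c_n+k_nw^3\bigl(1+O(|w|/\lambda_n)\bigr),\qquad k_n\in\mathbb R\setminus\{0\},$$
with the corresponding estimate for $\eta_n'$. Therefore
$$\frac{|\operatorname{Im}\eta_n(w)|}{|\eta_n'(w)|\,|\operatorname{Im}w|}\longrightarrow\frac{|\sin3\varphi|}{3|\sin\varphi|}=\Bigl|1-\tfrac43\sin^2\varphi\Bigr|<q,\qquad q=1-\gamma^2.$$
For almost every $w\in\Gamma$, all the points $\eta_n(w)$ that are defined are non-real and, by Lemma 4.2, lie in $\mathcal S(\Gamma)$. Compose a suitable branch of $\eta_n^{-1}$ with the map provided by that lemma. Elements of $\mathcal S$ do not expand the hyperbolic metric, so almost every $w\in\Gamma$ has the form
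$$w=\chi(w'),\qquad\chi\in\mathcal S,\quad w'\in\Gamma,\quad\|\chi'(w')\|<q.\tag{4.2}$$

Let $W(a)$ be the set of points $\psi(w)$ with $\psi\in\mathcal S$, $w\in\Gamma$ and $\|\psi'(w)\|<a$. It is a countable union of sets $\psi(V)$, where $V\subset\Gamma$ is open and $\|\psi'\|<a$ on $V$. By (4.2), almost every point of $W(a)$ lies in $W(qa)$. Since $W(2)=\mathcal S(\Gamma)$ has full measure, so does $\bigcap_jW(2q^j)$. $\square$

### 4.4. Quasiconformal rigidity: proof of Theorem 4.1

Choose a point $z$ as in Lemma 4.3 at which $\Phi$ has an invertible differential $D$. Almost every point qualifies. We show that $D$ is conformal.

Choose $n_j$ with $\lambda_{n_j}\asymp|w_j|$, and put $a_j=c_{n_j-1}$. After passing to a subsequence, the points $w_j/a_j$ converge to a point of one of the two open half-planes, which we call $H$. The numbers $\tau_j=|a_j\psi_j'(w_j)|$ tend to $0$, because $|a_j|\asymp|\operatorname{Im}w_j|$. Define
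$$P_j(v)=\frac{\psi_j(a_jv)-z}{\tau_j},\qquad \Psi_j(v)=\frac{\Phi(a_jv)}{\Phi(a_j)}.$$

The map $P_j$ is univalent on $H$. At $w_j/a_j$ it vanishes and has derivative of modulus one. So we may assume that $P_j$ converges to a univalent map $P$ on $H$. We may also assume that $\Psi_j$ converges to a symmetric quasiconformal map $\Psi$, and that the normalized pairs of level $n_j$ converge to $(\eta,\xi)$ and $(\tilde\eta,\tilde\xi)$. By (4.1), $\Psi$ conjugates these pairs on their three-fold domains.

Since $\psi_j\in\mathcal S$, the maps
$$\frac{\Phi(z+\tau_jP_j)-\Phi(z)}{\tau_j}\circ\Psi_j^{-1}$$
are holomorphic on $H$. They converge locally uniformly to $\tilde P=D\circ P\circ\Psi^{-1}$, which is thus holomorphic and injective. Hence $\Psi=\tilde P^{-1}\circ D\circ P$ is a smooth diffeomorphism on $H$, with the same dilatation as $D$ at every point. By symmetry this holds on all of $\mathbb C\setminus\mathbb R$.

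By (2.1), both $0$ and $\eta(0)$ lie in the slit interval of $\xi$, and neither is its critical value. Each of them therefore has a non-real preimage under $\xi$. Using the corresponding local inverse, we write $\Psi=\tilde\xi\circ\Psi\circ\xi^{-1}$. This shows that $\Psi$ is a smooth diffeomorphism near $0$ and near $\eta(0)$, again with the dilatation of $D$.

Let $v\mapsto p_1v+p_2\bar v$, with $|p_1|>|p_2|$, be the differential of $\Psi$ at $0$. Let $D_1$ be its differential at $\eta(0)$. The terms of order three in $\Psi\circ\eta=\tilde\eta\circ\Psi$ give
$$D_1(ev^3)=\tilde e\,(p_1v+p_2\bar v)^3,\qquad e,\tilde e\neq0.$$
The left side has no term in $v^2\bar v$. Hence $p_1^2p_2=0$, so $p_2=0$ and $D$ is conformal.

Thus $\Phi$ is conformal almost everywhere. Being quasiconformal and fixing $0$ and $1$, it is the identity. $\square$

## 5. Conclusions

We need a supply of pairs with all rotation numbers. The Arnold map $f_\theta(x)=x+\theta-\frac1{2\pi}\sin2\pi x$ is entire, has critical values $\theta+\mathbb Z$, and has no finite asymptotic values. When $\rho(f_\theta)\in(\frac12,1)$, the pairs $(f_\theta-1,f_\theta)$ are Epstein pairs whose normalizations lie in a single class $\mathcal E_{s'}$. They realize every irrational rotation number.

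Let $N$ be given by Theorem 2.1 for this class. Define $Z(r_0,r_1,\dots)$ to be the $N$-th renormalization of the Arnold pair whose rotation number has $N$ digits $1$ followed by $r_0,r_1,\dots$. This pair has rotation number $[r_0,r_1,\dots]$, and it lies in $\mathcal E_s$ together with all its renormalizations.

**Proof of Theorem A.** For $\mathbf r=(r_n)\in\Sigma$ put
$$\zeta_{\mathbf r}=\lim_{k\to\infty}\mathcal R^kZ(r_{-k},r_{-k+1},\dots).$$
For $l>k$, the pairs $\mathcal R^{l-k}Z(r_{-l},\dots)$ and $Z(r_{-k},\dots)$ have the same rotation number. So the sequence is Cauchy by Theorem 4.1, and the limit exists.

The approximating pairs have height $r_0$, and the real bounds keep $\eta^{r_0}(1)$ and $\eta^{r_0+1}(1)$ away from $0$. Hence $\zeta_{\mathbf r}$ has height $r_0$ and $\mathcal R\zeta_{\mathbf r}=\zeta_{\sigma\mathbf r}$. In particular, $\rho(\zeta_{\mathbf r})=[r_0,r_1,\dots]$. Let $\mathcal I=\{\zeta_{\mathbf r}:\mathbf r\in\Sigma\}$.

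We check that $\mathcal R$ is injective on $\mathcal I$. Suppose that $(\eta,\xi)$ and $(\hat\eta,\hat\xi)$ in $\mathcal I$, of heights $r\le\hat r$, have the same renormalization. After a rescaling, $\hat\eta$ continues $\eta$, and $\xi=\hat\eta^{\,j}\circ\hat\xi$ with $j=\hat r-r$. Let $\alpha$ be the real branch of $\hat\eta^{-1}$. By (2.1) and analytic continuation,
$$\xi^{-1}=\hat\xi^{-1}\circ\alpha^j\quad\text{on }(\eta(0),\xi(0)).$$
The left side is analytic at $\eta(0)$. If $j>0$, the right side has infinite derivative there, since $\alpha$ has a cube root singularity and the remaining factors are local diffeomorphisms. So $j=0$ and the pairs coincide.

It follows that $\zeta_{\mathbf r}$ determines every $\zeta_{\sigma^{-k}\mathbf r}$, and hence determines $\mathbf r$. Setting $i(\zeta_{\mathbf r})=\mathbf r$ proves (1).

The closure $\mathcal A$ lies in $\mathcal E_s$, so it is compact. Let $\zeta\in\mathcal E$ have irrational rotation number, and let $\zeta'\in\mathcal A$ have the same one. Deep renormalizations of both lie in $\mathcal E_s$, so Theorem 4.1 gives $\operatorname{dist}(\mathcal R^n\zeta,\mathcal R^n\zeta')\to0$. This is (3). We can always choose such a $\zeta'$ in $\mathcal I$, and then $\mathcal R^n\zeta'\in\mathcal I$ for all $n$. This gives (2). $\square$

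To include infinite heights we need one more lemma. It is not used in Theorem A.

**Lemma 5.1.** *Let $\mathbf r_{(k)}$ and $\tilde{\mathbf r}_{(k)}$ be one-sided sequences of positive integers with the same termwise limit in $\mathbb N\cup\{\infty\}$. Then for every $n$,*
$$\operatorname{dist}\bigl(\mathcal R^nZ(\mathbf r_{(k)}),\mathcal R^nZ(\tilde{\mathbf r}_{(k)})\bigr)\to0.$$

*Proof.* Work in the plane of the Arnold maps, and number the levels from the pair $(\eta_0,\eta_{-1})=(f_\theta,\,x\mapsto x-1)$. Pass to a subsequence on which both parameters and all the maps converge, with limits $\eta_n$ and $\tilde\eta_n$. The two sequences have the same limiting heights $r_n$. We prove that $\eta_n=\tilde\eta_n$ for all $n$. The slit intervals then agree too, since $T_{n+1}$ has endpoints $c_n$ and $\alpha_n(c_{n+1})$.

*Step 1. If $\eta_{n-1}=\tilde\eta_{n-1}$, then $\eta_n$ and $\tilde\eta_n$ agree at some point of $[0,c_{n-1}]$.*

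Otherwise we may assume that $\tilde\eta_n\ge\eta_n+d$ there, with $d>0$. Let $m\ge n$ be such that $r_n,\dots,r_{m-1}$ are finite. Then $\eta_m$ and $\tilde\eta_m$ are given by the same word in the respective pairs of level $n$, and the last map applied is $\eta_n$ or $\tilde\eta_n$. By monotonicity, $\tilde\eta_m\ge\eta_m+d$ on their common domain. In particular, $\tilde c_m\ge c_m+d$. If all the heights from level $n$ on are finite, this contradicts $c_m,\tilde c_m\to0$.

So let $m\ge n$ be the first level with $r_m=\infty$. Both $\eta_m$ and $\tilde\eta_m$ have fixed points. If $c_{m-1}>0$, both maps are $\le\mathrm{id}$, and the domain of $\eta_m$ lies in that of $\tilde\eta_m$. A fixed point $p$ of $\eta_m$ then satisfies $\tilde\eta_m(p)>p$, a contradiction. If $c_{m-1}<0$, argue in the same way with a fixed point of $\tilde\eta_m$.

*Step 2. Induction on $n$.*

For $n=0$, Step 1 gives $\theta=\tilde\theta$. Suppose that the pairs of level $n$ agree. If $r_n$ is finite, so do the pairs of level $n+1$.

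Let $r_n=\infty$. Rescale so that $c_{n-1}=1$, and write $\eta=\eta_n$ and $\alpha=\alpha_n$. Since $\eta\le\mathrm{id}$, every fixed point of $\eta$ has multiplier one. Such a point is the Denjoy–Wolff point of $\alpha$, so there is exactly one, say $p$.

Let $h_k$ be the height of the $k$-th approximation at this level, and let $F=\lim\eta_{(k)}^{h_k-1}$ on $[\eta^2(1),1]$. The limit exists and satisfies
$$\eta_{n+1}=\eta\circ F\circ\eta_{n-1},\qquad F\circ\eta=\eta\circ F\ \text{ on }[\eta(1),1].$$
Define $\tilde F$ in the same way. By Step 1, $F(x)=\tilde F(x)=y$ for some $x\in[\eta(1),1]$, and $y\in[0,p)$. Thus $g=\tilde F^{-1}\circ F$ is a homeomorphism of $X=[\eta(x),x]$ fixing its endpoints. It is enough to prove that $g=\mathrm{id}$.

On $\eta^j(X)$, the map $\alpha^j\circ F\circ\alpha^j$ is the limit of $\eta_{(k)}^{h_k-1-2j}$. Successive images of a fundamental interval are disjoint, and $\log\eta_{(k)}'$ is uniformly Lipschitz away from $0$. So the logarithmic distortion of this map is $O(|\eta^j(x)-\alpha^j(y)|)$. This tends to $0$ as $j\to\infty$, because both points tend to $p$.

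The same holds for $\tilde F$. Therefore $\eta^j\circ g\circ\alpha^j$ moves the points of $\eta^j(X)$ by $o(|\eta^j(X)|)$. By the same disjointness argument, $\eta^j$ has bounded distortion on $X$. Letting $j\to\infty$ gives $g=\mathrm{id}$. $\square$

A normalized *limiting tower* with combinatorics $(r_n)\in\bar\Sigma$ is a sequence of pairs
$$\zeta_n=\lim_{k\to\infty}\mathcal R^{n_k+n}\zeta_{(k)},\qquad n\in\mathbb Z,$$
where the pairs $\zeta_{(k)}\in\mathcal E_s$ have irrational rotation numbers, $n_k\to\infty$, and the heights of $\mathcal R^{n_k+n}\zeta_{(k)}$ tend to $r_n$. This includes the real pairs underlying the limiting renormalization towers of [Ya2].

**Proof of the Tower Rigidity Theorem.** Existence follows from compactness of $\mathcal E_s$, applied to the pairs $Z$.

Let $(\zeta_n)$ and $(\tilde\zeta_n)$ have the same combinatorics. Fix $n$ and $\epsilon>0$, and take $m$ so large that the distances in Theorem 4.1 are less than $\epsilon$ after $m$ renormalizations. Let $\mathbf r_{(k)}$ be the digit sequence of $\rho(\mathcal R^{n_k+n-m}\zeta_{(k)})$. For large $k$, the pair $\mathcal R^{n_k+n}\zeta_{(k)}$ is within $\epsilon$ of $\mathcal R^mZ(\mathbf r_{(k)})$. The same holds for the second tower, with a sequence $\tilde{\mathbf r}_{(k)}$ that has the same termwise limit. Lemma 5.1 gives $\operatorname{dist}(\zeta_n,\tilde\zeta_n)\le2\epsilon$. Hence $\zeta_n=\tilde\zeta_n$. $\square$

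Thus $\bar\Sigma$ parametrizes the limiting towers, and $\mathcal A$ is the set of their pairs of level zero. The shift of towers extends the action of $\mathcal R$ across parabolic pairs.
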